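\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide,natbib}

\newcommand{\PP}{\mathsf{P}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\var}{\mathsf{var}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Innovation copulas beyond the $n^{-1/4}$ barrier]{Root-$n$ estimation of innovation copulas beyond the $n^{-1/4}$ barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider two time series whose conditional means and variances are removed by a filter, and whose innovations have unknown margins and a copula from a parametric family. The available limit theory for the copula parameter requires filter errors of order $o(n^{-1/4})$, so the smoothness of the mean and variance functions has to grow with the dimension of the covariate. We show that this restriction can usually be dropped. We construct an estimator that is $\sqrt n$-consistent and asymptotically normal whenever the filter converges at some polynomial rate, however slow. In particular, any positive H\"older exponent suffices in any dimension, without stationarity or mixing. The result rests on a non-degeneracy condition, which we prove for generic margins in essentially every smooth family, and for all smooth margins in the Clayton, Frank, Gumbel and Joe families. Two lower bounds mark the limits of the phenomenon. For bivariate normal innovations the exponent $1/4$ cannot be lowered. For bivariate Student innovations every polynomial rate suffices, and no sub-polynomial rate does.
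\end{abstract}

\maketitle

\section{Introduction}

Dependence between financial time series is commonly analysed in two steps. Each series is first cleaned of its conditional mean and volatility, and a copula is then fitted to what remains. For two series the underlying model is
\begin{equation}\label{model}
Y_{ji}=m_j(X_i)+\sigma_j(X_i)\,\eps_{ji},\qquad i=1,\dots,n,\quad j=1,2,
\end{equation}
where the $d$-dimensional covariate $X_i$ may contain lagged observations. The innovations $\eps_i=(\eps_{1i},\eps_{2i})$ are independent of the past and have the distribution function
\[
F(z_1,z_2)=C_\theta\big(F_1(z_1),F_2(z_2)\big).
\]
The margins $F_1,F_2$ are unknown, and $\theta$ is the parameter of interest. Estimators of the conditional means and volatilities will be called a \emph{filter}. We ask how accurate a filter has to be for $\sqrt n$-inference on $\theta$.

Parametric filters were studied by \citet{CF06}, \citet{Chan09} and \citet{OHN21}. For local polynomial filters and $\beta$-mixing series, \citet{NOH19} proved that estimators based on the residuals are asymptotically equivalent to those based on the innovations. Their bandwidth conditions require more than $3d/2$ derivatives of $m_j$ and $\sigma_j$. Related results were obtained by \citet{GOV15}, \citet{PS18} and \citet{ZGV22} for independent data, by \citet{CHY21} for sieve GARCH filters, and by \citet{NO23} through a general delta method.

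These results exploit the fact that the filter error has no first-order effect on the copula. The second-order effect remains. To our knowledge all existing theorems therefore need an error of order $o(n^{-1/4})$ or smaller, as is usual in two-step estimation \citep{DML18}. For H\"older smoothness $s$ this means $s>d/2$. Higher-order corrections can lower such requirements, but even for the error variance of a Gaussian regression the rate $\sqrt n$ is out of reach when $s<d/4$ \citep[see][]{RLTV08,SGWH20,AL26}. One might expect the copula parameter to suffer from the same curse of dimensionality.

We show that it usually does not. Our main result gives a $\sqrt n$-consistent and asymptotically normal estimator of $\theta$, with a valid standard error, for any non-anticipating filter with errors of order $n^{-a}$. Here $a>0$ may be arbitrarily small. In model \eqref{model} every $s>0$ is then sufficient in every dimension. We need a non-degeneracy condition, and we show that it holds generically and in the standard families. Of the ten combinations of copula and margins simulated by \citet{NOH19} it fails for only one, the bivariate normal law. In that case we prove that no estimator can pass the $n^{-1/4}$ barrier.

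The starting point is to regard the filter error as a small measurement error. Expansions in such errors go back to \citet{Che91}, and \citet{EZ23} use them to correct parametric moment conditions to arbitrary order. In the partially linear model, \citet{MSZ18} and \citet{JMS25} obtained higher-order robustness to nuisance errors for non-Gaussian noise and showed that Gaussian noise prevents it. The special role of normality is already present in \citet{Rei50}. Our approach builds on these ideas. The new difficulty is that the margins are infinite-dimensional and are observed only after distortion by the filter. The directions to be removed depend on these margins, they may be collinear, and it is not clear that any information on $\theta$ survives their removal.

Subsection~\ref{sec:est} defines the estimator and gives its limit distribution. The non-degeneracy condition is examined in Subsection~\ref{sec:nondeg}, and Subsection~\ref{sec:lower} contains the lower bounds. Section~\ref{sec:disc} discusses the scope of the results. The proofs are collected in Appendices A--D.

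\section{Main results}

We use a slightly more general form of \eqref{model}, which also covers GARCH models. Let $(\cF_i)_{i\ge0}$ be a filtration and suppose that
\begin{equation}\label{genmodel}
Y_{ji}=m_{ji}+\sigma_{ji}\,\eps_{ji},\qquad i=1,\dots,n,\quad j=1,2.
\end{equation}
Here $m_{ji}$ and $\sigma_{ji}>0$ are $\cF_{i-1}$-measurable. The vector $\eps_i$ is $\cF_i$-measurable, is independent of $\cF_{i-1}$, and has the distribution function $F$. A filter consists of observable $\cF_{i-1}$-measurable variables $\wh m_{ji}$ and $\wh\sigma_{ji}>0$. It may be fitted on an initial stretch of the series or updated recursively. Everything except $F$ may depend on $n$.

The residuals $\wh\eps_{ji}=(Y_{ji}-\wh m_{ji})/\wh\sigma_{ji}$ satisfy $\eps_{ji}=A_{ji}(\wh\eps_{ji})$, where
\[
A_{ji}(z)=z+\alpha_{ji}+\beta_{ji}z,\qquad
\alpha_{ji}=\frac{\wh m_{ji}-m_{ji}}{\sigma_{ji}},\qquad
\beta_{ji}=\frac{\wh\sigma_{ji}}{\sigma_{ji}}-1 .
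\]
The filter error at time $i$ is $e_i=\max_{j}\max(|\alpha_{ji}|,|\beta_{ji}|)$.

Bold letters denote pairs of margins. Thus $\bF(z)=(F_1(z_1),F_2(z_2))$ and $F=C_\theta\circ\bF$. For a one-parameter family $\{C_t:t\in\Theta\}$ we write $\dot C_t=\partial C_t/\partial t$, $\partial_jC_t=\partial C_t/\partial u_j$ and $C_t^{(k,l)}=\partial_1^k\partial_2^lC_t$.

\subsection{Estimation of the copula parameter}\label{sec:est}

Given the past, $\wh\eps_i$ has the distribution function $C_\theta\big(F_1(A_{1i}z_1),F_2(A_{2i}z_2)\big)$. The residuals thus follow a mixture, whose copula is in general not $C_\theta$. We first describe a finite set of functions that accounts for the discrepancy up to a given order.

Fix a compact interval $I$ of positive length and an integer $r\ge1$. The \emph{factors of order at most $r$} of a smooth function $G$ on $I$ are the functions
\[
z\mapsto z^\mu G^{(\nu)}(z),\qquad 1\le\nu\le r,\quad 0\le\mu\le\nu .
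\]
For a pair of margins $\bG$ consider the functions
\begin{equation}\label{dict}
B(z;t,\bG)=p(z_1)\,q(z_2)\,C_t^{(k,l)}\big(\bG(z)\big),\qquad z\in I^2,\quad 2\le k+l\le r .
\end{equation}
Here $p$ is a product of exactly $k$ such factors of $G_1$, and $q$ is a product of exactly $l$ such factors of $G_2$. An empty product equals one. Let $\cB_r$ be the finite set of all choices of $k$, $l$ and the factors, and let $\cN_r(t,\bG)$ be the linear span of the functions \eqref{dict}. We will estimate $\theta$ by a contrast that is almost orthogonal to these functions.

Let $a\in(0,1/2)$ be the exponent of the rate that the filter is known to achieve. Put
\[
r=\Big\lfloor\frac1{2a}\Big\rfloor,\quad L=r+\Big\lceil\frac{2r}a\Big\rceil,\quad h_n=n^{-a/(4r)},\quad \delta_n=n^{-(1-a)/2},\quad n_0=\Big\lfloor\frac n{\log n}\Big\rfloor .
\]
Divide $I$ into $2^{\lfloor\log_2\log n\rfloor}$ equal parts, let $I_n$ be the set of their endpoints, and put $\cZ_n=I_n^2$. For weights $w=(w_z)_{z\in\cZ_n}$ write $\langle w,g\rangle=\sum_zw_zg(z)$ and $\|w\|_1=\sum_z|w_z|$.

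Let $\wh G$ be the empirical distribution function of the residuals with $i\le n_0$, and let $\wh H$ be that of the remaining ones. Their margins are $\wh\bG$ and $\wh\bH$. To estimate derivatives at a point $x\in I_n$, interpolate $\wh G_j$ at $x,x+h_n,\dots,x+Lh_n$ by a polynomial of degree at most $L$, and differentiate this polynomial at $x$. Inserting $\wh\bG$ and the estimated derivatives in \eqref{dict} gives functions $\wh B_t$ on $\cZ_n$. The estimator is computed in three steps.

\smallskip
\noindent\emph{Step 1.} Let $(\wt\theta,\wt c\,)$ minimize
\begin{equation}\label{pilot}
\max_{z\in\cZ_n}\Big|\wh G(z)-C_t\big(\wh\bG(z)\big)-\sum_{B\in\cB_r}c_B\wh B_t(z)\Big|
\end{equation}
over $t\in\Theta$ and all coefficients with $|c_B|\le1/\log n$.

\smallskip
\noindent\emph{Step 2.} For $y\in\RR^2$ put
\[
\xi_w(y;t,\bG)=\sum_{z\in\cZ_n}w_z\Big[\ind\{y\le z\}-\sum_{j=1}^2\partial_jC_t\big(\bG(z)\big)\ind\{y_j\le z_j\}\Big].
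\]
Let $\wh V(w)$ be the empirical variance of $\xi_w(\wh\eps_i;\wt\theta,\wh\bG)$, $i\le n_0$. Let $\wh w$ minimize $\wh V(w)$ subject to
\begin{equation}\label{constraints}
\big\langle w,\dot C_{\wt\theta}\circ\wh\bG\big\rangle=1,\qquad
\big|\big\langle w,\wh B_{\wt\theta}\big\rangle\big|\le\delta_n\quad(B\in\cB_r),\qquad
\|w\|_1\le\log n .
\end{equation}

\noindent\emph{Step 3.} Put
\begin{equation}\label{estimator}
\wh\theta_n=\wt\theta+\big\langle\wh w,\;\wh H-C_{\wt\theta}\circ\wh\bH\big\rangle,\qquad \wh V_n=\wh V(\wh w).
\end{equation}
All minimizers are chosen measurably. If a step is not defined, the result may be set arbitrarily. Step~2 is a quadratic program with approximate orthogonality constraints, a device used by \citet{JM14} in high-dimensional regression.

\subsubsection*{Regularity assumptions}
\begin{itemize}
\item[$\mathbf{(R)}$] With probability tending to one, $e_i\le n^{-a}$ for all but at most $n^{1/2-a}$ of the indices $i\le n$.
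\item[$\mathbf{(F)}$] The margins $F_1,F_2$ are continuous. On a neighbourhood of $I$ they are infinitely differentiable with positive first derivatives.
\item[$\mathbf{(C)}$] The set $\Theta$ is a compact interval with $\theta$ in its interior, and $(t,u)\mapsto C_t(u)$ is infinitely differentiable on $\Theta\times(0,1)^2$. The density $C_\theta^{(1,1)}$ is positive. For $t\ne\theta$ the copulas $C_t$ and $C_\theta$ do not coincide on $\bF(I^2)$.
\item[$\mathbf{(N)}$] For every $r'\ge1$ the function $\dot C_\theta\circ\bF$ on $I^2$ does not belong to $\cN_{r'}(\theta,\bF)$.
\end{itemize}

\begin{remark}
Only a lower bound on the exponent of the filter has to be known. By Markov's inequality, $\mathbf{(R)}$ holds for all small $a$ if $n^{-1}\sum_ie_i^q=O_P(n^{-bq})$ for some $b>0$ and $q>1/(2b)$.
\end{remark}

\begin{remark}\label{rem:trim}
Observations may be discarded by any rule based on $\cF_{i-1}$, because the retained subsequence again satisfies \eqref{genmodel}. For example, one may use the first $n$ observations whose covariates fall in a fixed cube. The cube need not grow with $n$.
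\end{remark}

\begin{theorem}\label{thm:main}
Suppose that $\mathbf{(R)}$, $\mathbf{(F)}$, $\mathbf{(C)}$ and $\mathbf{(N)}$ hold. Then there are constants $0<v_0<v_1<\infty$, depending only on $a$, $I$, $\theta$, the margins and the copula family, such that $\PP(v_0\le\wh V_n\le v_1)\to1$. Moreover,
\[
\frac{\sqrt n\,(\wh\theta_n-\theta)}{\wh V_n^{1/2}}\xrightarrow[n\to\infty]{d}\mathsf N(0,1).
\]
The same holds, with centring at $\theta_n$, if the true parameter is $\theta_n=\theta+O(n^{-1/2})$.
\end{theorem}

Since any polynomial rate will do, a very crude filter is enough in model \eqref{model}. Let $X_i\in[0,1]^d$ be $\cF_{i-1}$-measurable. Divide $[0,1]^d$ into $\lceil n^{1/(16d)}\rceil^d$ equal cubes and put $M=\lceil n^{1/4}\rceil$. If the cube containing $X_i$ was visited at least $M$ times before time $i$, let $\wh m_{ji}$ and $\wh\sigma_{ji}$ be the empirical mean and standard deviation of the $j$th series over the first $M$ visits. Otherwise, or if this standard deviation is zero, put $\wh m_{ji}=0$ and $\wh\sigma_{ji}=1$.

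\begin{corollary}\label{cor}
In model \eqref{model}, let $m_j$ and $\sigma_j>0$ be H\"older continuous on $[0,1]^d$ with some exponent $s\in(0,1]$. Let the innovations have mean zero, variance one and finite fourth moments, and assume $\mathbf{(F)}$, $\mathbf{(C)}$ and $\mathbf{(N)}$. Then the conclusion of Theorem~\ref{thm:main} holds for the filter just described and every $a\in(0,s/(16d))$.
\end{corollary}

There is no relation between $s$ and $d$ in the corollary, and no condition on the law of the covariate process. Unbounded covariates are handled by Remark~\ref{rem:trim}.

\subsection{The non-degeneracy condition}\label{sec:nondeg}

Assumption $\mathbf{(N)}$ rules out that a change of $\theta$ is imitated by the functions \eqref{dict}. It involves the margins only through their restrictions to $I$. Let $\mathcal M$ be the set of pairs of smooth functions $I\to(0,1)$ with positive derivatives, equipped with the $C^\infty$ topology. This is a Baire space. We call a property \emph{generic} if it holds on a countable intersection of dense open subsets of $\mathcal M$.

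\begin{theorem}\label{thm:nondeg}
\leavevmode
\begin{enumerate}
\item[(a)] For every infinitely differentiable family such that the zero set of $\dot C_\theta$ has empty interior, $\mathbf{(N)}$ holds for generic margins.
\item[(b)] For the Clayton $(\theta>0)$, Frank $(\theta>0)$, Gumbel $(\theta>1)$ and Joe $(\theta>1)$ families, $\mathbf{(N)}$ holds for all margins satisfying $\mathbf{(F)}$.
\item[(c)] Let $\theta\in(-1,1)$ be the correlation parameter. Then $\mathbf{(N)}$ holds for the Student copula with fixed degrees of freedom and normal or Student margins. It also holds for the normal copula with Student margins.
\item[(d)] For the normal copula with normal margins, $\mathbf{(N)}$ fails.
\end{enumerate}
\end{theorem}

The families in (b) and (c) are real-analytic, identifiable and have positive densities, so they also satisfy $\mathbf{(C)}$. Their bivariate versions are the pairwise margins of the multivariate ones. More than two series can therefore be treated pair by pair.

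\subsection{Lower bounds}\label{sec:lower}

We now show that neither the non-degeneracy condition nor the polynomial rate can simply be omitted. As in \citet{BKW23}, nothing is assumed about the means except that they are close to a given filter. Consider \eqref{genmodel} with $\sigma_{ji}=1$ and non-random means satisfying $|m_{ji}|\le\rho_n$. The filter $\wh m_{ji}=0$, $\wh\sigma_{ji}=1$ then has errors $e_i\le\rho_n$.

\begin{theorem}\label{thm:lower}
Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] The innovations are bivariate normal with standard margins and correlation $t$, and $n^{1/4}\rho_n\to\infty$.
\item[(b)] The innovations are standard bivariate Student with known degrees of freedom and correlation parameter $t$, and $n^a\rho_n\to\infty$ for every $a>0$.
\end{enumerate}
Then for every $\theta\in(-1,1)$, every $K>0$ and every sequence of estimators $T_n$,
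\[
\liminf_{n\to\infty}\ \sup\ \PP\big(\sqrt n\,|T_n-t|\ge K\big)\ge\tfrac12 .
\]
The supremum is over $t\in\{\theta,\theta+2K/\sqrt n\}$ and over all means with $|m_{ji}|\le\rho_n$.
\end{theorem}

If $a>1/4$, then $\cB_r$ is empty, and the proof of Theorem~\ref{thm:main} uses $\mathbf{(N)}$ only in the form $\dot C_\theta\circ\bF\not\equiv0$. Thus $1/4$ is the critical exponent for normal innovations. For Student innovations, Theorems~\ref{thm:main}, \ref{thm:nondeg}(c) and \ref{thm:lower}(b) show that the critical exponent is zero. The upper bounds hold with unknown margins, and the lower bounds hold even with known margins.

\section{Discussion}\label{sec:disc}

Robustness to slow filters has a price in variance. We do not claim that $\wh\theta_n$ is efficient, or that it is equivalent to the pseudo-likelihood estimator based on the true innovations. Some loss is unavoidable, since the proof of Theorem~\ref{thm:lower}(b) shows that $v_1$ cannot stay bounded as $a\downarrow0$ in the Student model. The set $\cB_r$ also grows quickly with $r$, and we have not studied the finite-sample behaviour of the estimator. The smallest attainable variance for a given $a$ remains open, as does an exact description of the exceptional models. Finally, Theorem~\ref{thm:main} concerns filters that use only past data. This costs little, because the filter in Corollary~\ref{cor} is trained on only $O(n^{5/16})$ observations.

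\renewcommand{\theequation}{A\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix A - Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor}}

Put $\rho=n^{-a}$, $\eta=n^{-1/2+a/4}\log n$ and $N=n-n_0$. Since $(r+1)a>1/2$ and $a<1/2$, there is a $\gamma>0$ such that
\begin{equation}\label{rates}
\rho^{r+1}+\eta(\rho+\eta)+\rho\,\delta_n+(\rho/n)^{1/2}=O(n^{-1/2-\gamma}),\qquad \eta\log n=o(\delta_n).
\end{equation}
The constants in $O(\cdot)$ are non-random. Statements with $O_P(\cdot)$ are uniform over the grid points involved.

\subsection*{A1: Preliminary bounds}
Let $A^*_{ji}=A_{ji}$ if $e_i\le\rho$, and let $A^*_{ji}$ be the identity otherwise. These maps are $\cF_{i-1}$-measurable. With $A_i^*z=(A^*_{1i}z_1,A^*_{2i}z_2)$ define
\[
\bar G(z)=\frac1{n_0}\sum_{i\le n_0}F(A_i^*z),\qquad \bar H(z)=\frac1N\sum_{i>n_0}F(A^*_iz),
\]
and denote their margins by $\bar\bG$ and $\bar\bH$. For large $n$, on a fixed neighbourhood of $I$, these margins have uniformly bounded derivatives of each order and stay away from $0$ and $1$. The functions $\bar G$, $\bar H$ and their margins differ from $F$ and its margins by $O(\rho)$ on $I^2$.

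For all $i$ with $e_i\le\rho$ we have $\ind\{\wh\eps_i\le z\}=\ind\{\eps_i\le A_i^*z\}$. The latter indicator has conditional mean $F(A^*_iz)$ given $\cF_{i-1}$. By $\mathbf{(R)}$, Azuma's inequality and a union bound over $O(\log^2n)$ points,
\begin{equation}\label{azuma}
\wh G-\bar G=O_P(n^{-1/2}\log n),\qquad \wh H-\bar H=O_P(n^{-1/2}\log n)\qquad\text{on }\cZ_n .
\end{equation}
The same bound holds for the margins, including at the interpolation nodes.

The estimated derivative of order $\nu\le r$ is a linear combination of $L+1$ values of $\wh G_j$ with coefficients $O(h_n^{-\nu})$. When applied to $\bar G_j$, the same combination has error $O(h_n^{L+1-\nu})$. As $h_n^{-r}=n^{a/4}$ and $h_n^{L-r}\le n^{-1/2}$, we obtain
\begin{equation}\label{Bhat}
\sup_{t\in\Theta}\big|\wh B_t-B(\cdot\,;t,\bar\bG)\big|=O_P(\eta),\qquad B\in\cB_r .
\end{equation}

The grids $\cZ_n$ are nested, and their union is dense in $I^2$. Restriction to $\cZ_n$ is therefore eventually injective on the finite-dimensional space spanned by $\cN_{2r}(\theta,\bF)$ and $\dot C_\theta\circ\bF$. By $\mathbf{(N)}$ there is a fixed weight vector $w^*$, supported in $\cZ_n$ for all large $n$, that annihilates $\cN_{2r}(\theta,\bF)$ and satisfies $\langle w^*,\dot C_\theta\circ\bF\rangle=1$. Lemma~\ref{lem:span}(ii) in Appendix~D gives
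\begin{equation}\label{wstar}
\big\langle w^*,B(\cdot\,;\theta,\bar\bG)\big\rangle=O(n^{-1/2}),\qquad B\in\cB_r .
\end{equation}

\subsection*{A2: The pilot estimator}
By Lemma~\ref{lem:span}(i), there are coefficients $c_B=O(\rho^2)$ such that
\[
\bar G=C_\theta\circ\bar\bG+\sum_Bc_BB(\cdot\,;\theta,\bar\bG)+O(\rho^{r+1}).
\]
For large $n$ the pair $(\theta,c)$ is admissible in \eqref{pilot}. By \eqref{azuma} and \eqref{Bhat} the criterion is $O_P(\eta)$ there, and hence also at the minimizer. It follows that on $\cZ_n$,
\begin{equation}\label{piloteq}
C_{\wt\theta}\circ\bar\bG-C_\theta\circ\bar\bG+\sum_B\wt c_BB(\cdot\,;\wt\theta,\bar\bG)-\sum_Bc_BB(\cdot\,;\theta,\bar\bG)=O_P(\eta).
\end{equation}
Both sums tend to zero uniformly. Thus $\sup_{I^2}|C_{\wt\theta}\circ\bF-C_\theta\circ\bF|=o_P(1)$, and $\wt\theta\to\theta$ in probability by $\mathbf{(C)}$.

Now apply $w^*$ to \eqref{piloteq}. The first two terms give $(\wt\theta-\theta)(1+o_P(1))$. By \eqref{wstar} and $|\wt c_B|\le1/\log n$, the two sums give $O\big(|\wt\theta-\theta|/\log n+n^{-1/2}\big)$. Therefore
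\begin{equation}\label{pilotrate}
\wt\theta-\theta=O_P(\eta).
\end{equation}

\subsection*{A3: The weights}
Put $w'=w^*/\langle w^*,\dot C_{\wt\theta}\circ\wh\bG\rangle$. The denominator tends to one in probability. By \eqref{Bhat}, \eqref{wstar} and \eqref{pilotrate},
\[
\langle w',\wh B_{\wt\theta}\rangle=O_P(\eta)=o_P(\delta_n).
\]
Thus $w'$ satisfies \eqref{constraints} with probability tending to one, and then $\wh w$ exists.

Write $\xi_w=\xi_w(\cdot\,;\theta,\bF)$ and $V(w)=\var\,\xi_w(\eps_1)$. Both $\wh V$ and $V$ are quadratic forms in $w$. Each entry of $\wh V$ is a fixed polynomial in values of $\wh G$, $\wh G_j$ and $\partial_jC_{\wt\theta}\circ\wh\bG$ at grid points. The same polynomial in $F$, $F_j$ and $\partial_jC_\theta\circ\bF$ gives the entry of $V$. The entries thus differ by $O_P(\rho+\eta)$, so that
\begin{equation}\label{Vunif}
\sup_{\|w\|_1\le\log n}|\wh V(w)-V(w)|=o_P(1).
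\end{equation}
In particular, $\wh V_n\le\wh V(w')=V(w^*)+o_P(1)$.

For the lower bound, take a smooth function $\chi$ with compact support in $(0,1)^2$ that equals one on $\bF(I^2)$. Put $U=\bF(\eps_1)$ and
\[
S=\frac{\partial_1\partial_2(\chi\dot C_\theta)}{C^{(1,1)}_\theta}(U).
\]
This variable is bounded and centred. It satisfies $\E[S\,\ind\{U\le u\}]=(\chi\dot C_\theta)(u)$ and $\E[S\,\ind\{U_j\le u_j\}]=0$. Hence the covariance of $S$ and $\xi_w(\eps_1)$ equals $\langle w,\dot C_\theta\circ\bF\rangle$ for every fixed $w$. At $w=\wh w$ this number is $1+O_P((\rho+\eta)\log n)$ by \eqref{constraints}. The Cauchy--Schwarz inequality gives $V(\wh w)\ge1/\E S^2-o_P(1)$. Together with \eqref{Vunif}, this proves the assertion on $\wh V_n$.

\subsection*{A4: The asymptotic representation}
By the mean value theorem, \eqref{azuma} and \eqref{pilotrate}, we have on $\cZ_n$
\[
C_{\wt\theta}\circ\wh\bH-C_\theta\circ\bar\bH=(\wt\theta-\theta)\,\dot C_{\wt\theta}\circ\wh\bG+\sum_{j=1}^2(\partial_jC_\theta\circ\bF)(\wh H_j-\bar H_j)+O_P\big(\eta(\rho+\eta)\big).
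\]
Insert this in \eqref{estimator}. By \eqref{constraints} and \eqref{rates},
\begin{equation}\label{decomp}
\wh\theta_n-\theta=\big\langle\wh w,\bar H-C_\theta\circ\bar\bH\big\rangle+\Big\langle\wh w,\;\wh H-\bar H-\sum_{j=1}^2(\partial_jC_\theta\circ\bF)(\wh H_j-\bar H_j)\Big\rangle+o_P(n^{-1/2}).
\end{equation}

The first term is the bias caused by the filter. By \eqref{constraints}, \eqref{Bhat} and \eqref{pilotrate},
\[
\big|\langle\wh w,B(\cdot\,;\theta,\bar\bG)\rangle\big|\le\delta_n+O_P(\eta\log n)=O_P(\delta_n).
\]
Lemma~\ref{lem:span}(i) therefore shows that the first term is $O_P(\rho^2\delta_n+\rho^{r+1}\log n)=o_P(n^{-1/2})$.

For the second term, note that the variables
\[
\ind\{\eps_i\le A_i^*z\}-F(A_i^*z)-\ind\{\eps_i\le z\}+F(z)
\]
are martingale differences with variances $O(\rho)$. Summing second moments over the grid and using $\mathbf{(R)}$, we get
\[
\wh H(z)-\bar H(z)=\frac1N\sum_{i>n_0}\big[\ind\{\eps_i\le z\}-F(z)\big]+O_P\big((\rho/n)^{1/2}\log n+n^{-1/2-a}\big).
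\]
The margins are treated in the same way. Thus \eqref{decomp} becomes
\[
\wh\theta_n-\theta=\frac1N\sum_{i>n_0}\Big[\xi_{\wh w}(\eps_i)-\int\xi_{\wh w}\,dF\Big]+o_P(n^{-1/2}).
\]
The weights $\wh w$ are $\cF_{n_0}$-measurable. Given $\cF_{n_0}$, the summands are i.i.d., centred and bounded by $6\log n$. Their variance $V(\wh w)$ is bounded away from zero with probability tending to one. The Berry--Esseen theorem, \eqref{Vunif} and $N/n\to1$ give the normal limit.

If the true parameter is $\theta_n=\theta+O(n^{-1/2})$, replace $\theta$ by $\theta_n$ everywhere except in the definition of $w^*$. The coefficients in Lemma~\ref{lem:span}(ii) are bounded, so \eqref{wstar} remains true. Nothing else changes. \qed

\subsection*{A5: Proof of Corollary~\ref{cor}}
We verify $\mathbf{(R)}$. There are $O(n^{1/16})$ cubes. At most $O(n^{5/16})=o(n^{1/2-a})$ indices are among the first $M$ visits to some cube.

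For each cube, the sums of $\eps_{ji}$ and of $\eps_{ji}^2-1$ over its first $M$ visits are martingales with variance $O(M)$. By Chebyshev's inequality, each exceeds $Mn^{-1/16}$ in absolute value with probability $O(n^{-1/8})$. With probability tending to one, this happens for no cube.

Put $b_n=n^{-s/(16d)}\ge n^{-1/16}$. If $x$ and $X_i$ lie in the same cube, then
\[
Y_{ji}=m_j(x)+\sigma_j(x)\eps_{ji}+O(b_n)(1+|\eps_{ji}|).
\]
On the event above, the empirical mean and standard deviation over the first $M$ visits are thus $m_j(x)+O(b_n)$ and $\sigma_j(x)+O(b_n)$. Since $\sigma_j$ is bounded away from zero, $e_i=O(b_n)=o(n^{-a})$ at all later visits. \qed

\renewcommand{\theequation}{B\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix B - Proof of Theorem~\ref{thm:nondeg}}

\subsection*{B1: Generic margins}
Fix $r\ge2$ and a non-empty open set $\mathcal U\subset\mathcal M$. It suffices to find a non-empty open subset of $\mathcal U$ on which $\dot C_\theta\circ\bF\notin\cN_r(\theta,\bF)$.

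Choose $\bF\in\mathcal U$ for which $D=\dim\cN_r(\theta,\bF)$ is maximal. Choose $B_1,\dots,B_D\in\cB_r$ and points $z^1,\dots,z^D$ such that $\det\big(B_m(z^l;\theta,\bF)\big)_{l,m}\ne0$. Finally, choose an interior point $z^0$ of $I^2$ with $\dot C_\theta(\bF(z^0))\ne0$ that shares no coordinate with $z^1,\dots,z^D$.

Consider the determinant of the $D+1$ functions $B_1,\dots,B_D,\dot C_\theta\circ\bF$ at the points $z^0,\dots,z^D$. Regard it as a polynomial in the numbers $F_j^{(\nu)}(z^0_j)$, $j=1,2$, $1\le\nu\le r$, with all other arguments fixed. If these numbers are set to zero, every $B_m$ vanishes at $z^0$ and the determinant is non-zero. So the polynomial is not identically zero.

These derivatives can be varied freely by small smooth perturbations of $F_j$ that are supported near $z_j^0$ and vanish at $z^0_j$. Hence the determinant is non-zero at some point of $\mathcal U$, and by continuity on an open subset of $\mathcal U$. On this subset the $D+1$ functions are linearly independent. By the maximality of $D$, the first $D$ of them span $\cN_r(\theta,\bF)$. This proves (a).

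\subsection*{B2: Archimedean families}
Here $C_\theta(u)=\psi\big(\psi^{-1}(u_1)+\psi^{-1}(u_2)\big)$, with the following generators.
\[
\begin{array}{llll}
\text{Clayton:}&\psi(\tau)=(1+\tau)^{-1/\theta},&\tau_0=-1,&\gamma=-1/\theta;\\[2pt]
\text{Frank:}&\psi(\tau)=-\theta^{-1}\log\big(1-(1-e^{-\theta})e^{-\tau}\big),&\tau_0=\log(1-e^{-\theta}),&\gamma=0;\\[2pt]
\text{Gumbel:}&\psi(\tau)=\exp(-\tau^{1/\theta}),&\tau_0=0,&\gamma=1/\theta;\\[2pt]
\text{Joe:}&\psi(\tau)=1-(1-e^{-\tau})^{1/\theta},&\tau_0=0,&\gamma=1/\theta.
\end{array}
\]
Put $g_0=\partial\psi/\partial\theta$, except in the Frank case, where we put $g_0=\partial\psi/\partial\theta+\psi'/(e^\theta-1)=-\psi/\theta$. The functions $\psi$ and $g_0$ are real-analytic on $(\tau_0,\infty)$. As $\tau\downarrow\tau_0$,
\begin{equation}\label{logsing}
g_0(\tau)\sim\theta^{-2}(\tau-\tau_0)^\gamma\log(\tau-\tau_0).
\end{equation}
In contrast, each of $\psi',\psi'',\dots$ has an asymptotic expansion in real powers of $\tau-\tau_0$, with exponents increasing to infinity and without logarithms.

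By $\mathbf{(F)}$, we may use $x=\psi^{-1}(F_1(z_1))$ and $y=\psi^{-1}(F_2(z_2))$ as coordinates. They range over intervals $I_1$ and $I_2$. By the chain rule, each function \eqref{dict} is a finite sum of terms $p(x)q(y)\psi^{(m)}(x+y)$ with $m\ge1$. So is $\dot C_\theta\circ\bF-g_0(x+y)$. If $\mathbf{(N)}$ fails, we therefore have an identity
\begin{equation}\label{funceq}
g_0(x+y)=\sum_{m=1}^Mp_m(x)\,q_m(y)\,g_m(x+y),\qquad x\in I_1,\ y\in I_2,
\end{equation}
where each $g_m$ is one of $\psi',\psi'',\dots$. The functions $p_m$ and $q_m$ need not be analytic, so we eliminate them.

Fix $y_1>\dots>y_{M+1}$ in $I_2$. Consider the $M+1$ vectors
\[
v_l(x)=\big(q_m(y_l)\,g_m(x+y_l)\big)_{m=1}^M
\]
over the field of quotients of real-analytic functions on $I_1$. Let $l$ be the first index for which $v_l$ lies in the span of its predecessors. By Cramer's rule, $v_l=\sum_{k<l}\lambda_kv_k$. Each $\lambda_k$ is a linear combination of the entries of $v_l$, with coefficients that are rational in the entries of $v_1,\dots,v_{l-1}$. Taking the scalar product with $(p_m(x))_m$ and using \eqref{funceq} gives
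\[
g_0(x+y_l)=\sum_{k<l}\lambda_k(x)\,g_0(x+y_k).
\]
With $\tau=x+y_l$, this has the form
\begin{equation}\label{merom}
g_0(\tau)=\sum_{m=1}^MR_m(\tau)\,g_m(\tau),
\end{equation}
where each $R_m$ is rational in the functions $g_{m'}(\tau+y_k-y_l)$, $0\le m'\le M$, $k<l$.

Since $y_k>y_l$, these functions are analytic on an open interval containing $[\tau_0,\infty)$. Hence the $R_m$ are meromorphic at $\tau_0$, and \eqref{merom} extends to $\tau>\tau_0$ by analytic continuation. Its right-hand side has an expansion in pure powers of $\tau-\tau_0$. It is therefore either asymptotic to a non-zero multiple of a power, or smaller than every power. Both cases contradict \eqref{logsing}. This proves (b).

\subsection*{B3: Student and normal copulas}
All functions involved are real-analytic in $z\in\RR^2$, so a linear relation on $I^2$ would hold on the whole plane. To prove (c), it suffices to find a curve along which every function \eqref{dict} is negligible compared with $\dot C_\theta\circ\bF$.

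Write $u=\bF(z)$. As $z_j\to-\infty$, every factor of $F_j$ is $O(u_j)$ for a Student margin. For a normal margin it is $O(u_j^{1-\epsilon})$ for each $\epsilon>0$.

Consider the Student copula with $\kappa$ degrees of freedom. Let $T_\kappa$ be the Student distribution function, and put $x_j=T_\kappa^{-1}(u_j)$ and $Q=(x_1^2-2\theta x_1x_2+x_2^2)/(1-\theta^2)$. Then
\[
\dot C_\theta(u)=\frac{(1+Q/\kappa)^{-\kappa/2}}{2\pi\sqrt{1-\theta^2}},\qquad
\partial_1C_\theta(u)=T_{\kappa+1}\bigg(\frac{(x_2-\theta x_1)\sqrt{\kappa+1}}{\sqrt{(1-\theta^2)(\kappa+x_1^2)}}\bigg).
\]
Let $u_1\to0$ with $u_2$ fixed. Then $\dot C_\theta(u)$ is of exact order $u_1$.

The quantity $1/x_1$ is an analytic function of $v=u_1^{1/\kappa}$ that vanishes at $v=0$. Thus $\partial_1C_\theta$ is smooth in $(v,u_2)$ up to $v=0$, where it takes a value $\lambda$ that does not depend on $u_2$. Integration gives
\[
C_\theta(u)=\lambda u_1+u_1v\,W(v,u_2)
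\]
with $W$ smooth up to $v=0$. For $k+l\ge2$ it follows that $u_1^kC_\theta^{(k,l)}(u)=O(u_1^{1+1/\kappa})$. Every function \eqref{dict} is therefore $o(u_1)$, as required.

Now consider the normal copula. Let $\phi$ and $\Phi$ be the standard normal density and distribution function, let $\phi_\theta$ be the bivariate normal density, and put $x_j=\Phi^{-1}(u_j)$. Then $\dot C_\theta(u)=\phi_\theta(x)$, and
\[
C_\theta^{(k,l)}(u)=\frac{\phi_\theta(x)\,P_{kl}(x)}{\phi(x_1)^k\,\phi(x_2)^l},\qquad k+l\ge2,
\]
where $P_{11}=1$, $P_{20}=P_{02}=-\theta$, and by induction $P_{kl}$ is a polynomial of degree at most $k+l-2$. Let $u_1=u_2\to0$. For Student margins each factor is $O(u_1)=O(\phi(x_1)/|x_1|)$. Every function \eqref{dict} is thus $O(\dot C_\theta(u)/x_1^2)$, which completes the proof of (c).

For normal margins, $\dot C_\theta(\bF(z))$ is a constant multiple of $F_1'(z_1)F_2'(z_2)\,C^{(1,1)}_\theta(\bF(z))$. This function belongs to $\cN_2(\theta,\bF)$, which proves (d). \qed

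\renewcommand{\theequation}{C\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix C - Proof of Theorem~\ref{thm:lower}}

Let $f_t$ be the innovation density, and put $f=f_\theta$ and $\dot f=\partial f_t/\partial t|_{t=\theta}$. The letter $M$ denotes constants. Replacing $\rho_n$ by $\min(\rho_n,1/\log n)$, we may assume that $\rho_n\to0$.

\subsection*{C1: Imitating the score}
We claim that for every $\epsilon>0$ there is a differential operator $P=\sum_{1\le|\alpha|\le r}\mu_\alpha\partial^\alpha$, of some finite order $r$ and with constant coefficients, such that
\begin{equation}\label{imitate}
\int\frac{(\dot f+Pf)^2}{f}\le\epsilon^2 .
\end{equation}
In case (a) we have $\dot f=\partial_1\partial_2f$, so we can take $P=-\partial_1\partial_2$ and $r=2$.

In case (b), let $\kappa$ be the degrees of freedom. The density $f$ extends holomorphically to a strip around $\RR^2$, on which $|f(z)|\le Mf(\mathrm{Re}\,z)$. Also $f(z-y)\le M(1+|y|)^{\kappa+2}f(z)$ for real $z$ and $y$. In particular, the functions $\partial^\alpha f/f$ are bounded. The score $\dot f/f$ is bounded and centred. By the projection theorem, it suffices to show that any $g\in L^2(f)$ with $\int g\,\partial^\alpha f=0$ for all $\alpha\neq0$ is constant.

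For such $g$, the function $g^*(y)=\int g(z)f(z-y)\,dz$ is real-analytic, and all its derivatives vanish at zero. Subtracting a constant from $g$, we may assume that $g^*\equiv0$.

Since $f$ is a scale mixture of normal densities, its Fourier transform is positive, and it is smooth away from the origin. Let $\chi$ be a function whose Fourier transform is smooth and compactly supported in $\RR^2\setminus\{0\}$. Then $\chi=f*\chi_1$ for a Schwartz function $\chi_1$, and Fubini's theorem gives $\int g\chi=\int g^*\chi_1=0$.

The Fourier transform of the tempered distribution $g$ is thus supported at the origin, so $g$ is a polynomial. Then $g^*$ is a polynomial with the same terms of highest degree. Hence $g=0$, which proves the claim.

\subsection*{C2: Two mixtures}
Put $\tau=2K/\sqrt n$. Let $\varphi$ be a smooth probability density supported in $[-1,1]^2$, and put $\varphi_n(y)=\rho_n^{-2}\varphi(y/\rho_n)$. Let $\pi_0$ be the uniform density on $[-\rho_n,\rho_n]^2$, and define
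\[
\pi_1=\pi_0+\tau P\varphi_n .
\]
As $P$ has no constant term, $\int\pi_1=1$. Further, $\tau P\varphi_n=O(\tau\rho_n^{-r-2})$, and $\tau\rho_n^{-r}\to0$ in both cases. So for large $n$, $\pi_1$ is a probability density on $[-\rho_n,\rho_n]^2$.

Draw the mean vectors independently from $\pi_0$ when $t=\theta$, and from $\pi_1$ when $t=\theta+\tau$. The observations are then i.i.d.\ with the respective densities
\[
p_0=f_\theta*\pi_0,\qquad p_1=f_{\theta+\tau}*\pi_0+\tau\,(Pf_{\theta+\tau})*\varphi_n .
\]
Pointwise, $p_0\to f$ and $(p_1-p_0)/\tau\to\dot f+Pf$. In case (b), for large $n$ we have $|p_1-p_0|/\tau\le Mf$ and $p_0\ge f/M$. In case (a) the same bounds hold with $f^{0.9}$ and $f^{1.1}$ in place of $f$. Dominated convergence and \eqref{imitate} give
\[
\limsup_{n\to\infty}\ n\int\frac{(p_1-p_0)^2}{p_0}\le4K^2\epsilon^2 .
\]
By the Hellinger bound for product measures, the total variation distance between the two samples is at most $2K\epsilon+o(1)$.

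The events $\{\sqrt n|T_n-\theta|<K\}$ and $\{\sqrt n|T_n-\theta-\tau|<K\}$ are disjoint. Under one of the two mixtures the error probability is therefore at least $1/2-K\epsilon-o(1)$. The supremum over the means is at least this average. Letting $\epsilon\to0$ proves the theorem. \qed

\renewcommand{\theequation}{D\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix D - Auxiliary results}

We use the notation of Appendix~A, assume $\mathbf{(F)}$ and $\mathbf{(C)}$, and take $n$ large. A \emph{small combination} of $G$ is a linear combination of the factors of $G$ of order at most $r$, with coefficients $O(\rho)$.

\begin{lemma}\label{lem:margins}
Let $j\in\{1,2\}$.
\begin{enumerate}
\item[(i)] We have $\bar G_j=F_j+\Delta_j+O(\rho^{r+1})$ in $C^r(I)$, where $\Delta_j$ is a small combination of $F_j$.
\item[(ii)] Uniformly in $i\le n$, we have $F_j\circ A^*_{ji}=\bar G_j+\Delta_{ji}+O(\rho^{r+1})$ on $I$, where $\Delta_{ji}$ is a small combination of $\bar G_j$.
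\end{enumerate}
\end{lemma}

\begin{proof}
Let $A(z)=z+\alpha+\beta z$ with $\alpha,\beta=O(\rho)$. Let $G$ have uniformly bounded derivatives of each order near $I$. Taylor's formula with integral remainder gives
\begin{equation}\label{taylor}
G(Az)=G(z)+\sum_{\nu=1}^r\frac{(\alpha+\beta z)^\nu}{\nu!}\,G^{(\nu)}(z)+O(\rho^{r+1})\qquad\text{in }C^r(I).
\end{equation}
The sum is a small combination of $G$. Averaging with $G=F_j$ proves (i).

For (ii), define the operator $Tg=n_0^{-1}\sum_{i\le n_0}g\circ A^*_{ji}$, so that $\bar G_j=TF_j$. Then
\[
F_j=\sum_{m=0}^r(1-T)^m\bar G_j+(1-T)^{r+1}F_j .
\]
The $C^k$ norm of $(1-T)g$ on an interval near $I$ is at most $O(\rho)$ times the $C^{k+1}$ norm of $g$ on an interval that is larger by $O(\rho)$. The last term is therefore $O(\rho^{r+1})$ on a neighbourhood of $I$.

After composition with $A_{ji}^*$, the sum is a linear combination of functions $\bar G_j\circ A$, where each $A$ is affine and within $O(\rho)$ of the identity. Its coefficients add up to one, and their absolute values add up to at most $2^{r+1}$. Applying \eqref{taylor} with $G=\bar G_j$ to each term proves (ii).
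\end{proof}

The next lemma contains the two facts on which the estimator rests. The bias is described by the distorted margins $\bar\bG$, which can be estimated almost at the rate $\sqrt n$. Conversely, passing from $\bF$ to $\bar\bG$ creates no directions beyond those excluded by $\mathbf{(N)}$.

\begin{lemma}\label{lem:span}
The following hold uniformly on $I^2$.
\begin{enumerate}
\item[(i)] Each of the functions $\bar G-C_\theta\circ\bar\bG$ and $\bar H-C_\theta\circ\bar\bH$ can be written as
\[
\sum_{B\in\cB_r}c_B\,B(\cdot\,;\theta,\bar\bG)+O(\rho^{r+1})\qquad\text{with }c_B=O(\rho^2).
\]
\item[(ii)] For $B\in\cB_r$, the function $B(\cdot\,;\theta,\bar\bG)$ differs by $O(\rho^{r+1})$ from a linear combination, with bounded coefficients, of the functions $B'(\cdot\,;\theta,\bF)$, $B'\in\cB_{2r}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\mathrm{av}$ denote the average over $i>n_0$. By Lemma~\ref{lem:margins}(ii), up to $O(\rho^{r+1})$,
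\[
\bar H=\mathrm{av}\,C_\theta\big(\bar G_1+\Delta_{1i},\,\bar G_2+\Delta_{2i}\big),\qquad
C_\theta\circ\bar\bH=C_\theta\big(\bar G_1+\mathrm{av}\,\Delta_{1i},\,\bar G_2+\mathrm{av}\,\Delta_{2i}\big).
\]
Expand both expressions around $\bar\bG$. The terms of orders zero and one cancel in the difference, which equals
\[
\sum_{2\le k+l\le r}\frac{C_\theta^{(k,l)}\circ\bar\bG}{k!\,l!}\Big[\mathrm{av}\big(\Delta_{1i}^k\Delta_{2i}^l\big)-(\mathrm{av}\,\Delta_{1i})^k(\mathrm{av}\,\Delta_{2i})^l\Big]+O(\rho^{r+1}).
\]
Multiplying out the small combinations gives the stated form. For $\bar G$, average over $i\le n_0$ instead.

(ii) By Leibniz's rule, $z^\mu\partial^\nu\big(z^{\mu'}F_j^{(\nu')}\big)$ is a linear combination of the functions
\[
z^{\mu+\mu'-m}F_j^{(\nu+\nu'-m)},\qquad 0\le m\le\min(\nu,\mu').
\]
If $\mu\le\nu\le r$, $\mu'\le\nu'\le r$ and $\nu'\ge1$, these are factors of $F_j$ of order at most $2r$. By Lemma~\ref{lem:margins}(i), each factor of $\bar G_j$ of order at most $r$ is thus a bounded combination of such factors, up to $O(\rho^{r+1})$. Moreover,
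\[
C_\theta^{(k,l)}\circ\bar\bG=\sum_{k'+l'\le r}\frac{C_\theta^{(k+k',\,l+l')}\circ\bF}{k'!\,l'!}\,\Delta_1^{k'}\Delta_2^{l'}+O(\rho^{r+1}).
\]
Insert both expansions in \eqref{dict}. In each resulting term, $C_\theta^{(k+k',l+l')}\circ\bF$ is multiplied by exactly $k+k'$ factors of $F_1$ and $l+l'$ factors of $F_2$. Since $2\le k+k'+l+l'\le2r$, the assertion follows.
\end{proof}

\end{document}
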